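\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{instance}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[itemize]{leftmargin=2em}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\HH}{\mathrm{H}}

\title[Mirror symmetry for double covers in every sector]{Hodge numbers and elliptic genera of double cover Calabi--Yau varieties:\\ mirror symmetry in every sector}
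\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hosono, Lee, Lian, and Yau attached a pair $(Y,Y^\vee)$ of singular double cover Calabi--Yau varieties to dual nef-partitions. Their Hodge diamonds are known to be mirror to each other when both toric bases are smooth. We prove that their untwisted elliptic genera also agree up to sign. More generally, writing $Y$ as a finite quotient, we prove both dualities separately for each twisted sector and each character of the group. With stringy invariants, this holds for every nef-partition, in every dimension and without a smoothness assumption.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivations}
Let $\Delta=\Delta_1+\cdots+\Delta_r$ and $\nabla=\nabla_1+\cdots+\nabla_r$ be dual nef-partitions of dimension $n$. Batyrev and Borisov \cite{BB} proved that the associated Calabi--Yau complete intersections have mirror stringy Hodge numbers. For hypersurfaces, Borisov and Libgober \cite{BL1} proved the mirror duality of elliptic genera.

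From the same data, Hosono, Lee, Lian, and Yau \cite{HLLY} built a different pair. Take a maximal projective crepant partial (MPCP) desingularization of the toric variety $\mathbf P_\Delta$, and general Laurent polynomials $f_i$ with Newton polytopes $\Delta_i$. The \emph{gauge fixed double cover} $Y$ is branched along the toric boundary and the hypersurfaces $f_i=0$. The dual data give $Y^\vee$. Assuming that both MPCP desingularizations are smooth, they showed that $\chi_{\rm top}(Y)=(-1)^n\chi_{\rm top}(Y^\vee)$ and, for $n=3$, that
\begin{equation}\label{eq:old}
h^{p,q}(Y)=h^{n-p,q}(Y^\vee).
\end{equation}
Under the same assumption, Harder and Lee \cite{HL2} proved \eqref{eq:old} for all $n$, together with its analogue for certain $(\Z/2)^r$-covers. Their proof rests on their duality for toric Landau--Ginzburg models \cite{HL1}; see \cite{Wang} for the non-simplicial theory.

These theorems leave three questions. Does the duality extend from Hodge numbers to elliptic genera? What happens to the twisted sectors of the orbifolds $Y$ and $Y^\vee$, whose Chen--Ruan cohomologies are in general \emph{not} mirror to each other? Can the smoothness assumption be removed? We answer all three.

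\subsection{Statements of main results}
Let $X\to\mathbf P_\Delta$ be any projective toric resolution, crepant or not. Extracting square roots of the torus coordinates and of $f_1,\dots,f_r$ gives a smooth Galois cover $Z\to X$. Its group and character group are
\[
G=(\Z/2)^r\oplus N/2N,\qquad G^\vee=(\Z/2)^r\oplus M/2M,
\]
where $M$ and $N$ are the lattices of $\Delta$ and $\nabla$. For the dual cover $Z^\vee\to X^\vee$ the two groups exchange roles. If $X$ is crepant, then $Y=Z/G_0$ for a subgroup $G_0$ of index two.

A \emph{sector} is a pair $(g,\lambda)\in G\times G^\vee$. It has Hodge numbers $h^{p,q}_{g,\lambda}(Z)$ and an elliptic genus $\Ell_{g,\lambda}(Z)$, defined in \S\ref{ss:sectors}. For crepant $X$, the former are the age-shifted Hodge numbers of the $\lambda$-eigenspace in the cohomology of the fixed locus $Z^g$. In general, both invariants include the usual corrections by discrepancies. Put $\one=(1,\dots,1)$. We define the mirror of a sector by the involutive rule
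\begin{equation}\label{eq:mirror}
g=(\alpha,\nu),\ \ \lambda=(\beta,\mu)\quad\longmapsto\quad
g^\vee=(\alpha,\mu),\ \ \lambda^\vee=(\alpha+\beta+\one,\nu),
\end{equation}
and we write $|\alpha|$ for the number of nonzero entries of $\alpha$.

\begin{theorem}[={\bf Theorems}~\ref{thm:hodge} and \ref{thm:ell}]\label{thm:A}
For every pair of dual nef-partitions and every sector,
\[
h^{p,q}_{g,\lambda}(Z)=h^{n-p,q}_{g^\vee,\lambda^\vee}(Z^\vee)\quad\text{and}\quad
\Ell_{g,\lambda}(Z)=(-1)^{n+|\alpha|}\,\Ell_{g^\vee,\lambda^\vee}(Z^\vee).
\]
\end{theorem}

There are $4^{n+r}$ sectors. The identity \eqref{eq:old} is the sum of the Hodge identities for two of them. The theorem of \cite{HL2} on $(\Z/2)^r$-covers is the sum over those with $g=0$ and $\mu=0$.

To state the consequences for $Y$, let $\Omega$ and $\mathcal T$ be the cotangent and tangent bundles of the smooth locus $j\colon Y^{\rm reg}\to Y$, and put
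\begin{equation}\label{eq:EllY}
\Ell(Y)=y^{-n/2}\chi\Bigl(Y,\ j_*\bigotimes_{k\ge1}\Lambda_{-y\q^{k-1}}\Omega\otimes\Lambda_{-y^{-1}\q^{k}}\mathcal T\otimes S_{\q^k}\Omega\otimes S_{\q^k}\mathcal T\Bigr).
\end{equation}
Here $j_*$ is applied to each bundle in the expansion. This is the untwisted part of the orbifold elliptic genus. At $\q=0$ it equals $\sum(-1)^{p+q}h^{p,q}(Y)y^{p-n/2}$, which gives $\chi_{\rm top}(Y)$ at $y=1$. Let also $\mathcal H(Y)=\bigoplus_{g\in G_0}\HH^*(Z^g)$, bigraded with the age shift. This is the Fantechi--G\"ottsche cohomology \cite{FG}, whose $G_0$-invariant part is the Chen--Ruan cohomology of $Y$.

\begin{theorem}[={\bf Theorem}~\ref{thm:smooth}]
If the toric bases of $Y$ and $Y^\vee$ are smooth, then
\[
\Ell(Y)=(-1)^n\Ell(Y^\vee)\quad\text{and}\quad \dim\mathcal H^{p,q}(Y)=\dim\mathcal H^{n-p,q}(Y^\vee).
\]
\end{theorem}

\begin{theorem}[={\bf Theorem}~\ref{thm:singular}]
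Over arbitrary MPCP desingularizations, \eqref{eq:old} holds once the Hodge numbers contributed by each base are replaced by its stringy Hodge numbers. For odd $n$, it holds without this replacement if and only if both bases are smooth.
\end{theorem}

\begin{remark}
The series $\Ell(Y)$ is not determined by the Hodge numbers of $Y$, already for $n=4$ (Example~\ref{ex:four}). One might hope to merge the two identities of Theorem~\ref{thm:A} by recording the individual cohomology groups in the elliptic genus, as in \cite{KT}. That stronger duality is false (Example~\ref{ex:eight2}).
\end{remark}

Both proofs express the invariants of a sector symmetrically in $\lambda$ and $\lambda^\vee$. The passage from $g$ to $\lambda^\vee$ is a numerical form of the Cayley trick of \cite{HL2}, and \eqref{eq:key} is its elliptic counterpart. For Hodge numbers we then adapt the method of \cite{BB,BM}, using weighted local $h^*$-polynomials of the kind found in \cite{Sta,Wang}. For elliptic genera we use a symmetry between dual cones, in the spirit of \cite{BL1}. Quotient presentations of $Y$ were used in \cite{LLRS,LLY}. For Berglund--H\"ubsch pairs, an exchange of group elements with characters is known from \cite{Kr}, and a duality for fixed loci of involutions from \cite{CKV}.

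All varieties are complex.

\section{Preliminaries}
\subsection{Nef-partitions and their cones}\label{ss:cones}
We use the following notation.
\begin{itemize}
\item $M$ and $N$ are dual lattices of rank $n$, and $T=\mathrm{Hom}(M,\CC^*)$. Put $d=n+r$, $\bar M=\Z^r\oplus M$ and $\bar N=\Z^r\oplus N$. The basis of $\Z^r$ is $e_1,\dots,e_r$. On both lattices, $\deg$ is the sum of the first $r$ coordinates.
\item $G=\bar N/2\bar N$ and $G^\vee=\bar M/2\bar M$. Their elements are also regarded as cosets. Elements of $(\Z/2)^r$ are also regarded as subsets of $[r]=\{1,\dots,r\}$.
\item $C=\{(l,m):l\in\R_{\ge0}^r,\ m\in\sum l_i\Delta_i\}$ is the Cayley cone. Its dual is
\[
C^\vee=\{(l,\nu):l_i\ge\varphi_i(\nu)\text{ for all }i\},\qquad\varphi_i(\nu)=-\min_{m\in\Delta_i}\langle m,\nu\rangle .
\]
The face dual to a face $\theta\le C$ is $\theta^*=C^\vee\cap\theta^\perp$. The relative interior of a cone $\gamma$ is $\gamma^\circ$.
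\item $\Sigma$ is a smooth projective fan refining the normal fan of $\Delta$. Its toric variety $X$ has orbits $O_\sigma$, orbit closures $X_\sigma$ and boundary divisors $D_\rho$. Rays are identified with their primitive generators. The nef divisor with polytope $\Delta_i$ is $E_i=\sum\varphi_i(\rho)D_\rho$.
\item For $\rho\in\Sigma(1)$, put $\bar\rho=(\varphi_1(\rho),\dots,\varphi_r(\rho),\rho)$ and $a_\rho=\deg\bar\rho\ge1$. The discrepancy of $D_\rho$ over $\mathbf P_\Delta$ is $a_\rho-1$.
\end{itemize}
Duality of nef-partitions says that $C^\vee$ is the Cayley cone of $\nabla_1,\dots,\nabla_r$; see \cite{BN}. In particular, the ray generators of $C$ and $C^\vee$ have degree one.

For $\sigma\in\Sigma$ and $J\subset[r]$, let $(\sigma,J)$ be the cone spanned by the $\bar\rho$, $\rho\in\sigma(1)$, and the $e_j$, $j\in J$. These cones form a unimodular subdivision $\bar\Sigma$ of $C^\vee$. Its maximal cones are $\bar\kappa=(\kappa,[r])$ with $\kappa\in\Sigma(n)$. The basis dual to the generators of $\bar\kappa$ is
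\begin{equation}\label{eq:dualbasis}
(0,m_\rho)\quad(\rho\in\kappa(1)),\qquad (e_i,m_{i,\kappa})\quad(i\in[r]),
\end{equation}
where $\{m_\rho\}$ is dual to $\kappa(1)$ and $m_{i,\kappa}$ is the vertex of $\Delta_i$ on which the elements of $\kappa$ attain their minimum.

\subsection{Abelian covers}\label{ss:covers}
Let $f_i(t)$ be a general Laurent polynomial with Newton polytope $\Delta_i$, and let $H_i\in|E_i|$ be its divisor. Then $\sum D_\rho+\sum H_i$ has simple normal crossings. Define $Z$ in the total space of $\bigoplus\OO_X(E_i)$ by the equations $z_i^2=f_i(\tau^2)$, where $(\tau,z)\in T\times\CC^r$. In the chart of $\kappa\in\Sigma(n)$, the coordinates are $\tau^{m_\rho}$ and $z_{i,\kappa}=\tau^{-m_{i,\kappa}}z_i$, and the equations read
\[
z_{i,\kappa}^2=(t^{-m_{i,\kappa}}f_i)|_{t=\tau^2}.
\]
An element $g\in G$ multiplies $z^l\tau^m$ by $(-1)^{\langle(l,m),g\rangle}$. There are two finite maps $Z\to X$: the bundle projection $\varpi$, and the quotient $\pi$ by $G$, given by $t=\tau^2$.

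By the normal crossing condition, $Z$ is smooth. The divisors $R_{\bar\rho}=\{\tau^{m_\rho}=0\}$ and $R_{e_i}=\{z_{i,\kappa}=0\}$ have simple normal crossings. By \eqref{eq:dualbasis}, each generator of $\bar\kappa$ changes the sign of the corresponding coordinate and fixes the others. For $\gamma\in\bar\Sigma$, put $Z_\gamma=\bigcap_{b\in\gamma(1)}R_b$ and $g_\gamma=\sum_{b\in\gamma(1)}b\in G$. Then $Z_\gamma$ is empty or smooth of codimension $\dim\gamma$, and
\[
Z^g=\bigsqcup_{g_\gamma=g}Z_\gamma .
\]
We write $Z^\circ_{\sigma,J}$ for the part of $Z_{(\sigma,J)}$ over $O_\sigma$. So far this construction needs only lattice polytopes $\Delta_i$ with full-dimensional sum.

Let $\delta=(\one,0)\in G^\vee$ and $G_0=\ker\delta$. The form $(z_1\cdots z_r)^{-1}\bigwedge \mathrm d\log\tau_k$ has character $\delta$ and divisor $\sum(a_\rho-1)R_{\bar\rho}$. The quotient $Z/G_0$ is the normalization of $X$ in $\CC(X)(\sqrt{f_1\cdots f_r})$. If $X$ is crepant, this quotient is $Y$. In that case no $b\in\bar\Sigma(1)$ lies in $G_0$, so $Z\to Y$ is \'etale in codimension one.

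\subsection{Polynomials attached to faces}
For an Eulerian poset $\Pi$ of rank $e$, let $P(\Pi;x)$ be Stanley's $g$-polynomial. It is $1$ if $e=0$. Otherwise it has degree less than $e/2$ and satisfies
\begin{equation}\label{eq:P}
x^eP(\Pi;x^{-1})=\sum_{a\in\Pi}(x-1)^{e-\operatorname{rk}a}P([\hat0,a];x).
\end{equation}
By \cite[Corollary 8.3]{St2}, the triangular matrices
\begin{equation}\label{eq:inverse}
P([\theta',\theta]^{\rm op};x)\qquad\text{and}\qquad(-1)^{\dim\theta-\dim\theta'}P([\theta',\theta];x),
\end{equation}
indexed by faces $\theta'\le\theta$ of $C$, are inverse to each other. For $\lambda\in G^\vee$, define
\begin{align*}
S_\lambda(\theta;x)&=(1-x)^{\dim\theta}\sum_{\bar m\in\theta\cap\lambda}x^{\deg\bar m/2},\\
\tilde S_\lambda(\theta;x)&=\sum_{\theta'\le\theta}(-1)^{\dim\theta-\dim\theta'}S_\lambda(\theta';x)\,P([\theta',\theta]^{\rm op};x).
\end{align*}
The same definitions apply to faces of $C^\vee$ and cosets in $G$.

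The \emph{$\lambda$-part} of a function on $\bar T=\mathrm{Hom}(\bar M,\CC^*)$ is its $\lambda$-eigencomponent under translation by the $2$-torsion subgroup $G\subset\bar T$. For a Laurent series, it consists of the terms with exponent in $\lambda$. Stanley's reciprocity theorem \cite{St1} is the identity of rational functions $\sum_{\theta^\circ\cap\bar M}x^{-\bar m}=(-1)^{\dim\theta}\sum_{\theta\cap\bar M}x^{\bar m}$. Taking $\lambda$-parts and specializing to one variable gives
\begin{equation}\label{eq:recip}
S_\lambda(\theta;x)=(x-1)^{\dim\theta}\sum_{\bar m\in\theta^\circ\cap\lambda}x^{-\deg\bar m/2}.
\end{equation}

\subsection{The Kronecker function}
Throughout, $y=w^2$ and $\q=Q^2$. Put
\[
\vartheta(x;\q)=\prod_{k\ge1}(1-x\q^{k-1})(1-x^{-1}\q^k),\qquad (\q)_\infty=\prod_{k\ge1}(1-\q^k),
\]
and abbreviate $\vartheta(x)=\vartheta(x;\q)$. For $s\in\{0,1\}$, let
\[
\phi_s(\xi,y)=y^{s/2}\frac{\vartheta(yQ^s\xi)}{\vartheta(Q^s\xi)},\qquad c=\frac{\vartheta(y)}{w\,(\q)_\infty^2}.
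\]
Kronecker's identity \cite[Ch.~VIII]{Weil} states that, for $|Q|<|x|,|w|<1$,
\begin{equation}\label{eq:kron}
F(x,w;Q):=\Bigl(\sum_{k,l\ge0}-\sum_{k,l<0}\Bigr)x^kw^lQ^{kl}=\frac{(Q)_\infty^2\,\vartheta(xw;Q)}{\vartheta(x;Q)\vartheta(w;Q)} .
\end{equation}
Write $F(x,w)$ for the meromorphic continuation. It satisfies
\[
F(x,w)=F(w,x)=-F(x^{-1},w^{-1})=wF(Qx,w).
\]
Its poles in $x$ are simple and lie in $Q^\Z$, and $(1-x)F\to1$ as $x\to1$. For $\epsilon,s\in\Z/2$, let $F_{\epsilon,s}$ be the part of $F$ of parity $\epsilon$ in $x$ and parity $s$ in $w$.

\begin{lemma}\label{lem:theta}
We have $\phi_s(\xi,y)=wc\sum_\epsilon F_{\epsilon,s}(\xi,w)$ and
\begin{equation}\label{eq:key}
\frac{w\,F_{\epsilon,s}(\eta,w)}{\phi_0(\eta^2,y)}=(-1)^\epsilon F_{\epsilon,\,s+\epsilon+1}\bigl((\eta w)^{-1},w\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Take $\epsilon,s\in\{0,1\}$. The series in \eqref{eq:kron} gives
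\begin{align*}
F_{0,s}(x,w)+F_{1,s}(x,w)&=w^sF(Q^sx,w^2;\q),\\
F_{\epsilon,s}(x,w)&=x^\epsilon w^sQ^{\epsilon s}F(\q^sx^2,\q^\epsilon w^2;\q^2).
\end{align*}
The first line and \eqref{eq:kron} prove the first claim. Next put $\vartheta_0(x)=x^{-1}\vartheta(x^2;\q^2)$ and $\vartheta_1(x)=\vartheta(\q x^2;\q^2)$, with indices read modulo two. Then $\vartheta_s(x^{-1})=(-1)^{s+1}\vartheta_s(x)$ and $\vartheta(x^2)=x\vartheta_0(x)\vartheta_1(x)$. The second line becomes
\[
F_{\epsilon,s}(x,w)=(-Q)^{\epsilon s}(\q^2)_\infty^2\frac{\vartheta_{\epsilon+s}(xw)}{\vartheta_s(x)\vartheta_\epsilon(w)} .
\]
Hence both sides of \eqref{eq:key} equal
\[
(-Q)^{\epsilon s}(\q^2)_\infty^2\frac{\vartheta_{s+1}(\eta)}{\vartheta_{\epsilon+s+1}(\eta w)\,\vartheta_\epsilon(w)}.\qedhere
\]
\end{proof}

Let $x\in\bar T$ and $\zeta\in\mathrm{Hom}(\bar N,\CC^*)$. If $\gamma$ is spanned by a basis $b_1,\dots,b_d$ of $\bar N$ with dual basis $b_1^*,\dots,b_d^*$, put
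\[
\Theta_\gamma(x,\zeta)=\prod_{k=1}^dF(x^{b_k^*},\zeta^{b_k}).
\]
Let $\Theta_{C^\vee}(x,\zeta)=\sum_{\kappa\in\Sigma(n)}\Theta_{\bar\kappa}(x,\zeta)$. Define $\Theta_C(\zeta,x)$ in the same way from a unimodular subdivision of $C$.

\begin{proposition}\label{prop:cone}
These sums do not depend on the subdivisions, and
\[
\Theta_{C^\vee}(x,\zeta)=\Theta_C(\zeta,x)=(-1)^d\Theta_C(\zeta^{-1},x^{-1}).
\]
The coefficient of each power of $Q$ is a rational function. Its poles lie on the divisors $x^{\bar m}=1$ and $\zeta^{\bar n}=1$, where $\bar m$ and $\bar n$ are ray generators of $C$ and $C^\vee$.
\end{proposition}
\begin{proof}
This is proved in Appendix~\ref{app:cone}.
\end{proof}

\section{Mirror symmetry for the sectors of Calabi--Yau double covers}
\subsection{Invariants of a sector}\label{ss:sectors}
Fix a sector $g=(\alpha,\nu)$, $\lambda=(\beta,\mu)$, and put $\ell=uv$. For a $G$-variety $V$, let
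\[
\E(V)_\lambda=\sum_{k,p,q}(-1)^kh^{p,q}(\HH^k_c(V)_\lambda)u^pv^q,
\]
where the subscript denotes the $\lambda$-eigenspace. Likewise $\chi(V,-)_\lambda$ is the multiplicity of $\lambda$ in an equivariant Euler characteristic. For cones $\sigma\subset\sigma'$ in $\Sigma$, put
\[
\omega(\sigma,\sigma')=\prod_{\rho\in\sigma(1)}\ell^{a_\rho/2}\prod_{\rho\in\sigma'(1)}\frac{\ell-1}{\ell^{a_\rho}-1}.
\]
Let $\mathcal E_0$ and $\mathcal E_1$ be the multiplicative operations in $K$-theory that send a line bundle $\xi$ to $(1-\xi)\phi_0(\xi,y)$ and $\phi_1(\xi,y)$, respectively. Thus $\mathcal E_0(\Omega)$ is the product in \eqref{eq:EllY}. All such expressions are expanded as power series in $Q$ whose coefficients are Laurent series in $w$. On $Z_\gamma$, let $\mathcal N^*_\gamma$ be the conormal bundle and set
\[
\mathcal D_\gamma=\prod_{\rho\in\Sigma(1)}\frac{\phi_{s_\rho}(\OO(-R_{\bar\rho}),y^{a_\rho})\,\vartheta(y)}{\phi_{s_\rho}(\OO(-R_{\bar\rho}),y)\,\vartheta(y^{a_\rho})},
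\]
where $s_\rho=1$ if $\bar\rho\in\gamma$ and $s_\rho=0$ otherwise.

\begin{definition}\label{def:sector}
The $E$-function and the elliptic genus of the sector are
\begin{align*}
\E_{g,\lambda}(Z)&=\sum_{g_{(\sigma,J)}=g}\ \sum_{\sigma'\supset\sigma}\ell^{|J|/2}\,\omega(\sigma,\sigma')\,\E(Z^\circ_{\sigma',J})_\lambda,\\
\Ell_{g,\lambda}(Z)&=y^{-n/2}\sum_{g_\gamma=g}\chi\bigl(Z_\gamma,\ \mathcal E_0(\Omega_{Z_\gamma})\,\mathcal E_1(\mathcal N_\gamma^*)\,\mathcal D_\gamma\bigr)_\lambda .
\end{align*}
Its Hodge numbers are defined by $\E_{g,\lambda}(Z)=\sum(-1)^{p-q}h^{p,q}_{g,\lambda}(Z)u^pv^q$, where $p,q\in\frac12\Z$ and $p-q\in\Z$.
\end{definition}

Theorem~\ref{thm:hodge} will show that the last sum is finite. For $\lambda=0$, these are the $g$-summands of the orbifold $E$-function \cite{Bat2} and the orbifold elliptic genus \cite[Definition 3.2]{BL2} of the $G$-pair $(Z,-\sum(a_\rho-1)R_{\bar\rho})$. The formulas below show that they do not depend on $\Sigma$. If $X$ is crepant, then $\mathcal D_\gamma=1$ and
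\begin{equation}\label{eq:crepant}
h^{p,q}_{g,\lambda}(Z)=\sum_{g_\gamma=g}\dim\HH^{p-\frac12\dim\gamma,\,q-\frac12\dim\gamma}(Z_\gamma)_\lambda .
\end{equation}

\subsection{Mirror duality of Hodge numbers}
If $J\cap\beta=\emptyset$, put $J^\dagger=[r]\setminus(J\cup\beta)$ and
\[
A(\sigma,J)=(-1)^{r-|J|}\ell^{|\beta|/2}\sum_{I\subset J^\dagger}(-\ell)^{|I|}\,\E(Z^\circ_{\sigma,I})_\lambda .
\]
If $J\cap\beta\ne\emptyset$, put $A(\sigma,J)=0$. In the latter case also $\E(Z^\circ_{\sigma,J})_\lambda=0$, since $e_j$ acts trivially on $Z^\circ_{\sigma,J}$ for $j\in J$. For $J\cap\beta=\emptyset$, inclusion--exclusion gives
\begin{equation}\label{eq:cayley}
\sum_{J'\supset J}A(\sigma,J')=(-1)^{|\beta|}\ell^{|\beta|/2+|J^\dagger|}\,\E(Z^\circ_{\sigma,J^\dagger})_\lambda .
\end{equation}

\begin{proposition}\label{prop:strata}
Let $\theta$ be a face of $C$. Then $\tilde S_\lambda(\theta;x)$ is a polynomial in $x^{1/2}$ with nonnegative integer coefficients, and $\tilde S_\lambda(\theta;x)=x^{\dim\theta}\tilde S_\lambda(\theta;x^{-1})$. If $\gamma\in\bar\Sigma$ and $\gamma^\circ\subset(\theta^*)^\circ$, then $A(\gamma)=(\ell-1)^{\dim\theta^*-\dim\gamma}A_\theta$, where
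\begin{equation}\label{eq:Atheta}
A_\theta=\sum_{\theta'\le\theta}(-v)^{\dim\theta'}\tilde S_\lambda(\theta';u/v)\,(-1)^{\dim\theta-\dim\theta'}P([\theta',\theta];\ell).
\end{equation}
\end{proposition}
\begin{proof}
This is proved in Appendix~\ref{app:strata}.
\end{proof}

\begin{theorem}\label{thm:hodge}
We have
\begin{equation}\label{eq:hodge}
\sum_{p,q}h^{p,q}_{g,\lambda}(Z)u^pv^q=(uv)^{-r/2}\sum_{\theta\le C}v^{\dim\theta}\,\tilde S_\lambda(\theta;u/v)\,\tilde S_{\lambda^\vee}(\theta^*;uv).
\end{equation}
These numbers are nonnegative, and $h^{p,q}_{g,\lambda}(Z)=h^{n-p,q}_{g^\vee,\lambda^\vee}(Z^\vee)$.
\end{theorem}
\begin{proof}
We compute $\sum_{\gamma\in\bar\Sigma}A(\gamma)W(\gamma)$ in two ways, where
\[
W(\gamma)=(\ell-1)^{\dim\gamma}\sum_{\bar n\in\gamma^\circ\cap\lambda^\vee}\ell^{-\deg\bar n/2}.
\]
A cone $\gamma=(\sigma',J')$ has at most one face $(\sigma,J)$ with $g_{(\sigma,J)}=\lambda^\vee$. If it has none, then $W(\gamma)=0$. Otherwise, summing geometric series gives $W(\gamma)=\ell^{|J|/2}\omega(\sigma,\sigma')$.

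The terms with $J\cap\beta\neq\emptyset$ vanish. For the others, $J+J^\dagger=\beta+\one$. By \eqref{eq:mirror}, the condition $g_{(\sigma,J)}=\lambda^\vee$ is therefore equivalent to $g_{(\sigma,J^\dagger)}=g$. Sum over $J'\supset J$ using \eqref{eq:cayley}. Since $|J|+|J^\dagger|+|\beta|=r$, we obtain
\[
\sum_\gamma A(\gamma)W(\gamma)=(-1)^{|\beta|}\ell^{r/2}\,\E_{g,\lambda}(Z).
\]
Now group the cones according to the face $\theta^*$ whose relative interior contains $\gamma^\circ$. Proposition~\ref{prop:strata} and \eqref{eq:recip} give
\[
\sum_\gamma A(\gamma)W(\gamma)=\sum_\theta A_\theta\,S_{\lambda^\vee}(\theta^*;\ell)=\sum_{\theta'}(-v)^{\dim\theta'}\tilde S_\lambda(\theta';u/v)\,\tilde S_{\lambda^\vee}(\theta'^*;\ell),
\]
where the second equality uses $[\theta',\theta]\simeq[\theta^*,\theta'^*]^{\rm op}$. All exponents in $\tilde S_\lambda$ lie in $|\beta|/2+\Z$. Each monomial $u^pv^q$ in the term of $\theta'$ thus has $p-q\equiv|\beta|+\dim\theta'\pmod 2$. This accounts for the signs and proves \eqref{eq:hodge}.

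Apply Proposition~\ref{prop:strata} to both nef-partitions. Nonnegativity follows at once. By the symmetry of the polynomials $\tilde S$, replacing $u$ by $u^{-1}$ and multiplying by $u^n$ turns the right side of \eqref{eq:hodge} into
\[
(uv)^{-r/2}\sum_\theta v^{\dim\theta^*}\tilde S_{\lambda^\vee}(\theta^*;u/v)\,\tilde S_\lambda(\theta;uv).
\]
Since \eqref{eq:mirror} is involutive, this is \eqref{eq:hodge} for the sector $(g^\vee,\lambda^\vee)$ of $Z^\vee$.
\end{proof}

\subsection{Mirror duality of elliptic genera}
Let $\Theta^{\lambda,\lambda^\vee}_{C^\vee}$ be obtained from $\Theta_{C^\vee}(x,\zeta)$ by taking the $\lambda$-part in $x$ and the $\lambda^\vee$-part in $\zeta$. In either torus, $w^{\deg}$ denotes the point $b\mapsto w^{\deg b}$.

\begin{theorem}\label{thm:ell}
We have
\begin{equation}\label{eq:ell}
\Ell_{g,\lambda}(Z)=(-1)^{|\beta|}c^d\,\Theta^{\lambda,\lambda^\vee}_{C^\vee}(w^{-\deg},w^{\deg}).
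\end{equation}
Consequently $\Ell_{g,\lambda}(Z)=(-1)^{n+|\alpha|}\Ell_{g^\vee,\lambda^\vee}(Z^\vee)$.
\end{theorem}
\begin{proof}
Let $x\in\bar T$ multiply $z^l\tau^m$ by $x^{(-l,m)}$. This extends the action of $G$ on the total space of $\bigoplus\OO_X(E_i)$, although it does not preserve $Z$. It linearizes $\xi_\rho=\OO_X(-D_\rho)$, and also $\eta_i=\OO_X(-E_i)$, whose local generator we take to be $z_{i,\kappa}$. At the fixed point of $\kappa\in\Sigma(n)$, the weights are
\begin{equation}\label{eq:weights}
\eta_i=x^{-(e_i,m_{i,\kappa})},\qquad \xi_\rho=x^{(0,m_\rho)}\ \ (\rho\in\kappa),\qquad\xi_\rho=1\ \ (\rho\notin\kappa).
\end{equation}

For $\gamma=(\sigma,J)$, the variety $Z_\gamma$ is cut out transversally by $r$ equations, each $G$-invariant, in the total space of $\bigoplus_{i\notin J}\OO(E_i)$ over $X_\sigma$. In the $G$-equivariant $K$-theory of $Z_\gamma$ and $X_\sigma$, we therefore have $\OO(-R_{\bar\rho})=\varpi^*\xi_\rho$ and
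\begin{gather*}
\Omega_{Z_\gamma}=\varpi^*\Bigl(\Omega_{X_\sigma}+\sum_{i\notin J}\eta_i-\sum_{i=1}^r\eta_i^2\Bigr),\qquad
\mathcal N^*_\gamma=\varpi^*\Bigl(\sum_{\rho\in\sigma(1)}\xi_\rho+\sum_{j\in J}\eta_j\Bigr),\\
\varpi_*\OO_{Z_\gamma}=\prod_{i\notin J}(1+\eta_i)\prod_{j\in J}(1-\eta_j^2).
\end{gather*}
The last formula comes from a Koszul complex, so it remains true when $Z_\gamma$ is empty. All the classes on $X_\sigma$ that occur here are $\bar T$-equivariant. By the projection formula, the series of $G$-characters defining the elliptic genus is the restriction of a series $\Psi(x)$ of $\bar T$-characters. Thus $\Ell_{g,\lambda}(Z)$ is the value at $x=1$ of the $\lambda$-part of $\Psi$.

We compute $\Psi$ by the Atiyah--Bott formula on each $X_\sigma$. Given $\kappa$, write $g=\sum s_\rho\bar\rho+\sum s_ie_i$ in the generators of $\bar\kappa$, with coefficients in $\{0,1\}$. This determines the unique face $\gamma$ of $\bar\kappa$ with $g_\gamma=g$, so each fixed point of $X$ contributes exactly once. The factors $1-\xi_\rho$ and $1\pm\eta_i$ cancel, leaving
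\[
\Psi=w^{-n}\sum_{\kappa}\prod_{\rho\in\kappa(1)}\frac{\phi_{s_\rho}(\xi_\rho,y^{a_\rho})\,\vartheta(y)}{\vartheta(y^{a_\rho})}\prod_{i=1}^r\frac{\phi_{s_i}(\eta_i,y)}{\phi_0(\eta_i^2,y)}
\]
with the weights \eqref{eq:weights}. By Lemma~\ref{lem:theta},
\[
\Psi=c^d\sum_\kappa\prod_{\rho\in\kappa(1)}\Bigl(\sum_{\epsilon_\rho}F_{\epsilon_\rho,s_\rho}(\xi_\rho,w^{a_\rho})\Bigr)
\prod_{i=1}^r\Bigl(\sum_{\epsilon_i}(-1)^{\epsilon_i}F_{\epsilon_i,s_i+\epsilon_i+1}\bigl((\eta_iw)^{-1},w\bigr)\Bigr).
\]
By \eqref{eq:dualbasis}, taking the $\lambda$-part selects $\epsilon_\rho=\langle\lambda,\bar\rho\rangle$ and $\epsilon_i=\beta_i$. The second indices are then the coordinates of $g+\sum(\beta_i+1)e_i=\lambda^\vee$. The vectors $(0,m_\rho)$, $(e_i,m_{i,\kappa})$, $\bar\rho$ and $e_i$ have degrees $0$, $1$, $a_\rho$ and $1$. Hence the $\lambda$-part of $\Psi$ is
\[
(-1)^{|\beta|}c^d\,\Theta^{\lambda,\lambda^\vee}_{C^\vee}(xw^{-\deg},w^{\deg}).
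\]
The ray generators of $C$ and $C^\vee$ have degree one. By Proposition~\ref{prop:cone}, the denominator of each $Q$-coefficient is therefore a product of factors $1-x^{2\bar m}w^{-2}$ and $1-w^2$. We may thus put $x=1$, which proves \eqref{eq:ell}.

Finally, Proposition~\ref{prop:cone} gives
\[
\Theta^{\lambda,\lambda^\vee}_{C^\vee}(w^{-\deg},w^{\deg})=(-1)^d\,\Theta^{\lambda^\vee,\lambda}_{C}(w^{-\deg},w^{\deg}).
\]
Compare this with \eqref{eq:ell} for $Z^\vee$, and use $|\beta|+|\alpha+\beta+\one|+d\equiv n+|\alpha|\pmod2$.
\end{proof}

\subsection{Consequences for the double covers}
The rule \eqref{eq:mirror} sends the sector $(0,0)$ to $(0,\delta)$ and $(0,\delta)$ to $(0,0)$, where $\delta$ stands for $(\one,0)$ on either side.

\begin{theorem}\label{thm:smooth}
Suppose that the resolutions $X$ and $X^\vee$ are crepant. Then
\[
\Ell(Y)=(-1)^n\Ell(Y^\vee)\quad\text{and}\quad\dim\mathcal H^{p,q}(Y)=\dim\mathcal H^{n-p,q}(Y^\vee).
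\]
\end{theorem}
\begin{proof}
The $G_0$-invariant direct image of a tensor bundle on $Z$ is reflexive. Since $Z\to Y$ is \'etale in codimension one, it equals $j_*$ of the corresponding tensor bundle on $Y^{\rm reg}$. Hence $\Ell(Y)=\Ell_{0,0}(Z)+\Ell_{0,\delta}(Z)$, and Theorem~\ref{thm:ell} applies.

The condition $g\in G_0$ says that $|\alpha|$ is even, and \eqref{eq:mirror} preserves $\alpha$. The second identity follows from \eqref{eq:crepant} by summing Theorem~\ref{thm:hodge} over all sectors with $|\alpha|$ even.
\end{proof}

\begin{remark}
Keep $X$ and $X^\vee$ crepant. For $J\subsetneq[r]$, let $Y_J$ be the double cover of $\bigcap_{j\in J}H_j$ branched along $\sum_{i\notin J}(E_i+H_i)$. Up to the shift by $|J|/2$, its cohomology consists of the sectors with $g=(J,0)$ and $\lambda\in\{0,(J+\one,0)\}$. The rule \eqref{eq:mirror} exchanges these, so $h^{p,q}(Y_J)=h^{n-|J|-p,q}(Y_J^\vee)$. The sector $((\one,0),0)$ is the cohomology of $\bigcap_iH_i$, and there we recover the duality of \cite{BB}.
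\end{remark}

Now let $X_0$ and $X_0^\vee$ be MPCP desingularizations of $\mathbf P_\Delta$ and $\mathbf P_\nabla$, possibly singular. Let $Y$ and $Y^\vee$ be their gauge fixed double covers. All four varieties have quotient singularities, hence pure Hodge structures. Put $\varepsilon^{p,q}(X_0)=h^{p,q}_{\rm st}(X_0)-h^{p,q}(X_0)$, where $h_{\rm st}^{p,q}$ are the stringy Hodge numbers of \cite{Bat1}.

\begin{theorem}\label{thm:singular}
For all $p,q$,
\[
h^{p,q}(Y)+\varepsilon^{p,q}(X_0)=h^{n-p,q}(Y^\vee)+\varepsilon^{n-p,q}(X_0^\vee).
\]
If $n$ is odd, then \eqref{eq:old} holds for all $p,q$ if and only if $X_0$ and $X_0^\vee$ are smooth.
\end{theorem}
\begin{proof}
By definition, $\E_{0,0}(Z)$ is the stringy $E$-function of $\mathbf P_\Delta$, which is also that of $X_0$.

Take $\lambda=\delta$. Every element of this coset pairs oddly with every ray generator of $C^\vee$, so the coset meets no proper face of $C$. Proposition~\ref{prop:strata} gives $A(\sigma,\emptyset)=0$, that is, $\E(Z^\circ_{\sigma,\emptyset})_\delta=0$, for $\sigma\neq0$. Thus $\E_{0,\delta}(Z)=\E(Z^\circ_{0,\emptyset})_\delta$. This is the anti-invariant part of the $E$-polynomial of $Y$, because $Y\to X_0$ is bijective over the toric boundary. The invariant part is the $E$-polynomial of $X_0$. Therefore
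\[
h^{p,q}(Y)+\varepsilon^{p,q}(X_0)=h^{p,q}_{0,0}(Z)+h^{p,q}_{0,\delta}(Z),
\]
and the first claim follows from Theorem~\ref{thm:hodge}.

Since $X_0$ is toric, $\varepsilon^{p,q}(X_0)=0$ for $p\ne q$. For odd $n$, the two corrections have disjoint supports, so \eqref{eq:old} forces both to vanish. The stringy Euler number of $X_0$ is the sum of the multiplicities of its maximal cones \cite{Bat1}, whereas its Euler number is the number of these cones. So $\varepsilon(X_0)=0$ exactly when $X_0$ is smooth.
\end{proof}

\begin{instance}[Fourfolds with equal Hodge numbers]\label{ex:four}
The coefficient of $\q y^0$ in $\mathcal E_0(\Omega)$ is $\Omega+\mathcal T+\Omega\otimes\mathcal T$, and $\mathcal T\simeq\Omega^{n-1}$. Hence $\Ell(Y)$ determines $e(Y):=\chi(Y,j_*(\Omega\otimes\mathcal T))$, and Theorem~\ref{thm:smooth} gives $e(Y)=(-1)^ne(Y^\vee)$.

For $n=2$, call $(h,k)=(h^{1,1}(X),h^{1,1}(X^\vee))$ the type of the nef-partition. Then $Y$ is a $K3$ surface with $20-h-k$ nodes. The sheaf $j_*(\Omega\otimes\mathcal T)$ is locally free, and the orbifold Chern number is $c_2=24-\frac32(20-h-k)$. Riemann--Roch gives $e(Y)=8-4c_2=32-6(h+k)$. The multiplicities of the characters $(0,\delta)$ in $\chi(\OO_Z)$, $\chi(\Omega_Z)$ and $\chi(\mathcal T_Z)$ are $(1,1)$, $(-h,-k)$ and $(-k,-h)$.

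For a product of two such nef-partitions, $Z=Z_1\times Z_2$, and the K\"unneth formula yields
\[
e(Y)=64-6(h_1+k_1+h_2+k_2)+2(h_1k_2+h_2k_1).
\]
On $\PP^1\times\PP^1$, the partitions $(2,0)+(0,2)$ and $(1,1)+(1,1)$ of $-K$ have types $(2,2)$ and $(2,4)$. The dual of the second has type $(4,2)$. The trivial partition on the toric del Pezzo surface of degree six has type $(4,4)$.

For both products $(2,4)\times(4,2)$ and $(2,2)\times(4,4)$, the varieties $X$ and $X^\vee$ have $E$-polynomial $(1+2\ell+\ell^2)(1+4\ell+\ell^2)$. The two double covers thus have the same Hodge diamond. But $e(Y)$ equals $32$ for the first and $24$ for the second.
\end{instance}

\begin{instance}[Eight planes in $\PP^3$]\label{ex:eight}
Take $X=\PP^3$ and $r=4$. Then $Z\subset\PP^7$ is an intersection of four quadrics, with $(h^{1,1},h^{2,1})=(1,65)$. Over each of the $28$ double lines of the branch divisor lies an intersection of four quadrics in $\PP^5$, of genus $17$.

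The polytope $\nabla$ is a rhombic dodecahedron, the Minkowski sum of four primitive segments. A crepant $X^\vee$ has $12$ toric divisors and $30$ toric curves, and $h^{1,1}(X^\vee)=9$. Its branch divisor has $60$ double curves, all rational. The preimage of each is a Galois cover of degree $32$, branched at the triple points. The number of its components is the index of the subgroup generated by inertia. We find:
\begin{center}\small
\begin{tabular}{lccl}
double curves & number & triple points & preimage of each\\\hline
toric, contracted in $\mathbf P_\nabla$ & 6 & 2 & 16 rational curves\\
toric, from edges of $\nabla$ & 24 & 3 & 8 rational curves\\
$D_\rho\cap H_i$ & 24 & 3 & 8 rational curves\\
$H_i\cap H_j$ & 6 & 4 & 4 elliptic curves
\end{tabular}
\end{center}
The Chen--Ruan numbers $(h^{1,1},h^{2,1})$ are $(29,9)$ for $Y$ and $(69,1)$ for $Y^\vee$, which are not mirror. In contrast, $\mathcal H(Y)$ has $(1+28,\,65+28\cdot17)=(29,541)$, and $\mathcal H(Y^\vee)$ has $(541,29)$ by Theorem~\ref{thm:smooth}. The curves in the table contribute $(504,24)$, so $Z^\vee$ has $(37,5)$.
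\end{instance}

\begin{instance}[Eight planes continued]\label{ex:eight2}
For a fixed curve $\Gamma$ with normal bundle $\mathcal N$, the bundles multiplying $Qy^{-3/2}$ and $Qy^{3/2}$ in Definition~\ref{def:sector} are, up to sign, $\mathcal N$ and $\Omega_\Gamma\otimes\mathcal N^*\simeq\mathcal N$. We have $h^0(\mathcal N)=h^1(\mathcal N)$, and $g=0$ contributes no odd powers of $Q$. A version of Theorem~\ref{thm:ell} for individual cohomology groups, summed over the sectors with $g\in G_0$, would thus force $\sum_\Gamma h^0(\Gamma,\mathcal N)$ to be the same for $Z$ and $Z^\vee$.

On $Z$ we have $\mathcal N=\OO(1)^{\oplus2}$, so the sum is $28\cdot12=336$. On $Z^\vee$, consider the $384$ rational curves from the two middle rows of the table. Each has degree four over its image in $X^\vee$, and each divisor $2R_b$ is pulled back from $X^\vee$. Hence the two summands $\OO(R_b)$ of $\mathcal N$ have even degrees. These add up to $-2$, so $h^0(\mathcal N)\ge1$. The sum is at least $384$, and no such version holds.
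\end{instance}

\appendix
\section{A proof of Proposition \ref{prop:cone} and valuations on cones}\label{app:cone}
The additivity of $\Theta$ under subdivision is a form of the birational invariance of elliptic genera \cite{BL2}, and of the cocycle relation for products of Kronecker functions (cf.~\cite{BCG}). We give a direct proof of the version we need.

In a lattice of any rank $d$, call a combination of indicator functions $[\gamma]$ of rational polyhedral cones \emph{negligible} if, outside finitely many hyperplanes, it is a combination of indicator functions of such cones that contain a line. In rank zero, only the zero function is negligible.

\begin{lemma}\label{lem:val}
Let $\gamma_j$ be unimodular cones of dimension $d$. If $\psi=\sum k_j[\gamma_j]$ is negligible, then $\Phi=\sum k_j\Theta_{\gamma_j}$ is zero.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Fix $0<|Q|<1$ and a general $\zeta$. For every $\bar n\in\bar N$ we have
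\begin{equation}\label{eq:quasi}
\Phi(Q^{\bar n}x,\zeta)=\zeta^{-\bar n}\Phi(x,\zeta).
\end{equation}
The poles of $\Phi$ are simple, and they lie on translates under $Q^{\bar N}$ of divisors $x^{\bar m}=1$ with $\bar m$ primitive.

Let $\partial\psi$ be the jump of $\psi$ across the hyperplane $\bar m^\perp$, at general points of that hyperplane. For a cone $\gamma$ of dimension $d$, we have $\partial[\gamma]=\pm[\gamma\cap\bar m^\perp]$ if $\pm\bar m$ is an inner facet normal, and $\partial[\gamma]=0$ otherwise. For unimodular $\gamma$, the restriction of $(1-x^{\bar m})\Theta_\gamma$ to $x^{\bar m}=1$ is $\pm\Theta_{\gamma\cap\bar m^\perp}$ or $0$, in the same cases and with the same sign. Here $\Theta_{\gamma\cap\bar m^\perp}$ is formed in the lattice $\bar N\cap\bar m^\perp$.

If a cone contains a line, so do its facets. Thus $\partial\psi$ is negligible, and by induction $\Phi$ has no pole along $x^{\bar m}=1$. By \eqref{eq:quasi}, $\Phi$ is holomorphic on $\bar T$. Its Laurent coefficients satisfy $(Q^{\langle\bar m,\bar n\rangle}-\zeta^{-\bar n})\Phi_{\bar m}=0$ for all $\bar n$. Since $\zeta$ is general, they vanish.
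\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Independence of the subdivision follows from Lemma~\ref{lem:val}. By inclusion--exclusion, $[C^\vee]-\sum[\bar\kappa]$ is a combination of indicator functions of cones of dimension less than $d$. The duals of these cones contain lines. The assignment $[\gamma]\mapsto[\gamma^\vee]$ preserves linear relations \cite[Theorem IV.1.5]{Bar}, so $[C]-\sum[\bar\kappa^\vee]$ is negligible. Lemma~\ref{lem:val} and the symmetry of $F$ give
\[
\Theta_C(\zeta,x)=\sum_\kappa\Theta_{\bar\kappa^\vee}(\zeta,x)=\sum_\kappa\Theta_{\bar\kappa}(x,\zeta)=\Theta_{C^\vee}(x,\zeta).
\]
Inverting both variables changes the sign of each of the $d$ factors $F$.

Each $Q$-coefficient is rational, with at most simple poles along divisors $x^{\bar m}=1$ and $\zeta^{\bar n}=1$ for primitive $\bar m,\bar n$. If neither $\bar m$ nor $-\bar m$ generates a ray of $C$, then $[C^\vee]$ has no jump across $\bar m^\perp$. The residue computation above and Lemma~\ref{lem:val} in rank $d-1$ show that there is no pole along $x^{\bar m}=1$. The same argument for $\Theta_C$ handles $\zeta$.
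\end{proof}

\section{A proof of Proposition \ref{prop:strata} and the Hodge theory of strata}\label{app:strata}
For a Laurent polynomial $A$ in $u^{1/2},v^{1/2}$, write $\overline A=A(u^{-1},v^{-1})$. We first define the polynomials $A_\theta$ geometrically, and then derive \eqref{eq:Atheta}.

\subsection{Reduction to a face}\label{ss:face}
Let $\gamma=(\sigma,J)$ with $\gamma^\circ\subset(\theta^*)^\circ$. Then $\theta=C\cap\gamma^\perp$ is the Cayley cone of the faces of the $\Delta_i$, $i\notin J$, selected by $\sigma$. For each $\theta$, fix vertices $m_i$ of these faces. Let $h_i$ be $t^{-m_i}$ times the sum of the terms of $f_i$ on the face. It is a Laurent polynomial on the torus $T_\theta$ with character lattice $M_\theta=M\cap\R\theta$. Choose a splitting $O_\sigma=T_\theta\times T'$. Then $\dim T'=\dim\theta^*-\dim\gamma$.

If $\lambda$ is nontrivial on a generator of $\gamma$, then $A(\gamma)=0$ and $\lambda\cap\R\theta=\emptyset$. Otherwise $\lambda$ is the class of $\sum_{i\in\beta}(e_i,m_i)+(0,m')$ with $m'\in M\cap\sigma^\perp$. For $I\subset J^\dagger$, the polynomial $\E(Z^\circ_{\sigma,I})_\lambda$ is then the anti-invariant part of the $E$-polynomial of the \'etale double cover of
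\[
\{t\in O_\sigma: h_i=0\ (i\in I),\ \ h_i\ne0\ (i\in\beta)\}
\]
given by a square root of $t^{m'}\prod_{i\in\beta}h_i$. A nontrivial rank one local system on $T'$ has no cohomology. By the K\"unneth formula, $A(\gamma)=0$ unless $m'$ can be chosen in $M_\theta$, that is, unless $\lambda$ meets $\R\theta$.

Put $A_\theta=0$ if $\lambda\cap\R\theta=\emptyset$. Otherwise, let $A_\theta$ be the polynomial $A(0,\emptyset)$ formed from the torus $T_\theta$, the polynomials $h_i$ ($i\notin J$) and the coset $\lambda\cap\R\theta$. In all cases,
\begin{equation}\label{eq:factor}
A(\gamma)=(\ell-1)^{\dim\theta^*-\dim\gamma}A_\theta .
\end{equation}

\subsection{Weights and duality}
\begin{lemma}\label{lem:three}
The polynomials $A_\theta$ have the following properties.
\begin{itemize}
\item[(a)] $(-1)^{\dim\theta}A_\theta$ is symmetric in $u,v$, has nonnegative integer coefficients, and has total degree at most $\dim\theta$.
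\item[(b)] $A_\theta(u,1)=(-1)^{\dim\theta}S_\lambda(\theta;u)$.
\item[(c)] $\ell^{\dim\theta}\overline{A_\theta}=\sum_{\theta'\le\theta}(1-\ell)^{\dim\theta-\dim\theta'}A_{\theta'}$.
\end{itemize}
\end{lemma}
\begin{proof}
By \S\ref{ss:face}, it suffices to prove (a) and (b) for $\theta=C$, provided that we allow arbitrary lattice polytopes $\Delta_i$ with full-dimensional sum. Put $R=\sum R_{e_i}$, $R'=\sum R_{\bar\rho}$ and
\[
V^k=\HH^k(Z\setminus R,\ R'\setminus R;\ \mathbb Q)_\lambda .
\]

(a) Since $R+R'$ has simple normal crossings, the inclusion $Z\setminus R\subset Z$ gives a Leray spectral sequence of mixed Hodge structures
\[
\bigoplus_{|I|=j,\ I\cap\beta=\emptyset}\HH^i_c(Z^\circ_{0,I})_\lambda(-j)\ \Longrightarrow\ V^{i+j}.
\]
Each $Z^\circ_{0,I}$ is empty or smooth affine of dimension $n-|I|$, so $V^k=0$ for $k<n$. The weights of $\HH_c^i$ are at most $i$, so those of $V^n$ are at most $n+r-|\beta|$.

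Let $U\subset\mathbf P_\Delta$ be the complement of the ample divisor $f_1\cdots f_r=0$. It is affine. The map $Z\setminus R\to U$ induced by $\pi$ is proper, it is finite over the torus, and the preimage of the toric boundary is $R'\setminus R$. By proper base change, $V^\bullet$ is the cohomology of a single constructible sheaf on $U$. Artin's vanishing theorem gives $V^k=0$ for $k>n$. Taking $E$-polynomials in the spectral sequence, we obtain
\[
(-1)^dA_C=\ell^{|\beta|/2}\sum h^{p,q}(V^n)u^pv^q,
\]
which proves (a).

(b) Write $\Omega^p_{\log}=\Omega^p_Z(\log(R+R'))$. The $p$-th graded piece of the Hodge filtration on $V^{p+j}$ is $\HH^j(Z,\Omega^p_{\log}(-R'))_\lambda$. The $G$-invariant form $\bigwedge\mathrm d\log\tau_k$ identifies $\omega_Z(R')$ with $\OO(R)$. The bundle $\Omega^1_{\log}$ is the pullback under $\pi$ of $\Omega_X^1(\log(\sum D_\rho+\sum H_i))$. By the residue sequence along the $H_i$, its equivariant class is $d-\sum_i\OO(-2R_{e_i})$. Serre duality now gives
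\[
\sum_p(-u)^p\chi(\Omega^p_{\log}(-R'))_\lambda=(-1)^n(1-u)^d\sum_{k\in\Z_{\ge0}^r}u^{k_1+\cdots+k_r}\,\chi\Bigl(\OO\bigl({\textstyle\sum}(2k_i+1)R_{e_i}\bigr)\Bigr)_\lambda .
\]
In the charts of \S\ref{ss:covers} one reads off
\[
\varpi_*\OO\bigl({\textstyle\sum}(2k_i+1)R_{e_i}\bigr)=\bigoplus_{l_i\in\{2k_i,2k_i+1\}}z^{-l}\,\OO_X\bigl({\textstyle\sum}\, l_iE_i\bigr).
\]
These nef toric line bundles have no higher cohomology. Their sections have the basis $z^{-l}\tau^m$ with $(l,m)\in C\cap\bar M$. Such a section has character $\lambda$ exactly when $(l,m)\in\lambda$, and then $\sum k_i=(\deg(l,m)-|\beta|)/2$. Multiplying by $(-1)^ru^{|\beta|/2}$ proves (b).

(c) Let $B(\gamma)=\sum_{\gamma'\supset\gamma}A(\gamma')$. By \eqref{eq:cayley}, $B(\sigma,J)$ is either zero or
\[
(-1)^{|\beta|}\ell^{|\beta|/2+|J^\dagger|}\,\E(Z_{(\sigma,J^\dagger)})_\lambda .
\]
The variety here is smooth and projective of dimension $n-\dim\sigma-|J^\dagger|$. Poincar\'e duality gives $\ell^{d-\dim\gamma}\overline{B(\gamma)}=B(\gamma)$. By M\"obius inversion in the simplicial fan $\bar\Sigma$,
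\[
\ell^{d-\dim\gamma}\overline{A(\gamma)}=\sum_{\gamma'\supset\gamma}(-\ell)^{\dim\gamma'-\dim\gamma}B(\gamma')=\sum_{\gamma'\supset\gamma}(1-\ell)^{\dim\gamma'-\dim\gamma}A(\gamma').
\]
Choose $\gamma\subset\theta^*$ with $\dim\gamma=\dim\theta^*$, and substitute \eqref{eq:factor}. For $\theta'\le\theta$, the coefficient of $A_{\theta'}$ is
\[
(1-\ell)^{\dim\theta-\dim\theta'}\sum_{\gamma'\supset\gamma,\ \gamma'^\circ\subset(\theta'^*)^\circ}(-1)^{\dim\theta'^*-\dim\gamma'}.
\]
Modulo $\R\gamma$, the relative interiors of these $\gamma'$ partition the relative interior of the image of $\theta'^*$. Additivity of the compactly supported Euler characteristic shows that the last sum is $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strata}]
Put $\tilde A_\theta=\sum_{\theta'\le\theta}A_{\theta'}P([\theta',\theta]^{\rm op};\ell)$. By Lemma~\ref{lem:three}(c) and \eqref{eq:P},
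\[
\ell^{\dim\theta}\overline{\tilde A_\theta}=\sum_{\theta_1\le\theta_2\le\theta_3\le\theta}A_{\theta_1}(1-\ell)^{\dim\theta_2-\dim\theta_1}(\ell-1)^{\dim\theta_3-\dim\theta_2}P([\theta_3,\theta]^{\rm op};\ell).
\]
The face poset is Eulerian, so the sum over $\theta_2$ vanishes unless $\theta_1=\theta_3$. Hence $\ell^{\dim\theta}\overline{\tilde A_\theta}=\tilde A_\theta$.

By Lemma~\ref{lem:three}(a) and the degree bound on $P$, the polynomial $\tilde A_\theta$ has total degree at most $\dim\theta$, and its terms with $\theta'\ne\theta$ have smaller degree. The symmetry just proved therefore forces $\tilde A_\theta$ to be homogeneous of degree $\dim\theta$. It equals the part of $A_\theta$ of that degree. Homogeneity and Lemma~\ref{lem:three}(b) give
\[
\tilde A_\theta=(-v)^{\dim\theta}\,\tilde S_\lambda(\theta;u/v).
\]
The assertions on $\tilde S_\lambda$ now follow from Lemma~\ref{lem:three}(a). Inverting the definition of $\tilde A_\theta$ by \eqref{eq:inverse} gives \eqref{eq:Atheta}. Together with \eqref{eq:factor}, this completes the proof.
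\end{proof}

\end{document}
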